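\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{ques}[defi]{Question}
\theoremstyle{remark}
\newtheorem{sclaim}{Claim}[defi]

\newcommand{\re}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\ha}{{}^\frown}
\newcommand{\omlom}{\omega^{<\omega}}
\newcommand{\Am}{{\mathbb A}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cc}{{\mathfrak c}}
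\newcommand{\dd}{{\mathfrak d}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\add}{{\mathsf{add}}}
\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\cof}{{\mathsf{cof}}}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\free}{{\mathrm{free}}}

\title{Computing and separating the cofinalities of tree ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Marczewski ideal $s^0$, the Silver ideal $v^0$ and the Laver ideal $\ell^0$ can have three different cofinalities. The first two can be prescribed independently, at or above the third. The additivities of $s^0$ and $v^0$ can be any regular uncountable cardinals, in either order. We also prove ZFC bounds which often determine the cofinality of a tree ideal exactly. For instance, under CH all five classical tree ideals have cofinality $\dd_{\omega_1}$.
\end{abstract}

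\section{Introduction}

This paper is about the values taken by the cofinalities of the ideals $s^0$, $v^0$, $\ell^0$, $m^0$ and $r^0$ of Sacks forcing $\SS$, Silver forcing $\VV$, Laver forcing $\LL$, Miller forcing $\MM$ and Mathias forcing $\RR$. Our main result (Theorem~\ref{main} and Corollary~\ref{three} below) says that, given GCH and cardinals $\nu,\nu_\SS,\nu_\VV$ of cofinality above $\omega_3$ with $\nu\le\min\{\nu_\SS,\nu_\VV\}$, one can force
\[
\cof(\ell^0)=\cof(m^0)=\cof(r^0)=\nu,\qquad \cof(s^0)=\nu_\SS,\qquad \cof(v^0)=\nu_\VV .
\]
It rests on an independence theorem for additivities: $\add(s^0)$ and $\add(v^0)$ can be any two regular uncountable cardinals, while the other three ideals have additivity $\cc$. We also give exact values under natural hypotheses (Corollary~\ref{values} and Proposition~\ref{succ} in Section~2):
\begin{itemize}
\item under CH all five ideals have cofinality $\dd_{\omega_1}$;
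\item if $2^{\add(t^0)}=\cc$, then $\cof(t^0)=2^\cc$;
\item if $\pp=\cc$ is a successor cardinal, then $\cof(\ell^0)=\cof(m^0)=\cof(r^0)=\dd_\cc$.
\end{itemize}

Throughout, $\TT$ is one of the five forcings and $[T]$ is the set of branches of $T\in\TT$. For a node $s\in T$, the \emph{restriction} $T_s$ consists of the nodes of $T$ comparable with $s$. We identify a Silver tree with a partial function $f$ from $\omega$ to $2$ whose set $\free(f)=\omega\setminus\mathrm{dom}(f)$ is infinite.

\begin{defi}[Tree ideal]
A set $X$ of reals is in $t^0$ if every $T\in\TT$ has a subtree $S\in\TT$ with $[S]\cap X=\emptyset$.
\end{defi}

These are $\sigma$-ideals. As usual, $\add(t^0)$, $\cov(t^0)$ and $\cof(t^0)$ are the least sizes of a subfamily of $t^0$ whose union is not in $t^0$, whose union is the whole space, and which is cofinal under inclusion, respectively.

\begin{defi}[Tukey order]
For partial orders $P$ and $P'$, write $P\le_T P'$ if there are maps $\varphi:P\to P'$ and $\psi:P'\to P$ such that $\varphi(p)\le p'$ implies $p\le\psi(p')$.
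\end{defi}

In this case the cofinality of $P$ is at most that of $P'$. We order the set ${}^\cc P$ of functions from $\cc$ to $P$ pointwise, and write $\dd^\cc_\lambda$ for the cofinality of ${}^\cc\lambda$. For regular $\cc$, the cardinal $\dd^\cc_\cc$ is the usual dominating number $\dd_\cc$.

The inequality $\cof(s^0)>\cc$ appears in \cite{JMS}. Brendle, Khomskii and Wohofsky \cite{BKW} proved it for $\ell^0$ and $m^0$, and asked whether the cofinalities of different tree ideals can be separated. Shelah and Spinas \cite{SS} showed that if $\add(t^0)<\add(u^0)$ is consistent, then so is $\cof(u^0)<\cof(t^0)$. This applies, for example, to $\add(s^0)<\add(m^0)$ \cite{JMS,GRSS} and to $\add(v^0)<\add(s^0)$ \cite{LSV,Sp}. Kuiper and Spinas \cite{KS} proved that $\cov(s^0)<\cov(v^0)$ holds in the Silver model. We know of no earlier model in which three of the five cofinalities are different, and of none for $\add(s^0)<\add(v^0)$ or $\cof(v^0)<\cof(s^0)$. We do not separate $\ell^0$, $m^0$ and $r^0$ from each other; see Section~6.

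Several of our tools have a history. The orders used for $\LL$ and $\MM$ in Section~2 are variants of those in \cite{GRSS}. The generic bounds of Section~3 go back to Jensen \cite{Je}; see \cite{KL} for their products and \cite{GKL} for Silver trees. Veli\v ckovi\'c \cite{Ve} used ccc suborders of Sacks forcing in iterations with large continuum. That Cohen subsets of a small cardinal separate the numbers $\dd^\kappa_\lambda$ was observed by Brendle \cite{Br}. The main new step is the preservation theorem of Section~4, which says that raising the additivity of one of $s^0$ and $v^0$ need not raise even the covering number of the other.

\section{The resolution property}

We first replace each tree forcing by a $\sigma$-closed order. A \emph{tower} is a descending sequence of limit length.

\begin{defi}\label{res}
A \emph{resolution} of $\TT$ is a Borel quasi-order $Q$ together with sets of reals $E(q)$, $q\in Q$, such that
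\begin{enumerate}
\item $q'\le q$ implies $E(q')\sub E(q)$,
\item for each $T\in\TT$ there is $q$ such that every $E(q')$ with $q'\le q$ contains $[S]$ for some $S\le T$,
\item for each $X\in t^0$, the set of $q$ with $E(q)\cap X=\emptyset$ is dense.
\end{enumerate}
$\TT$ has the \emph{resolution property} if it has a resolution in which countable towers have lower bounds.
\end{defi}

Clause 2 gives the following.
\begin{equation}\label{dense}
\text{If $D\sub Q$ is dense, the complement of $\textstyle\bigcup_{q\in D}E(q)$ is in $t^0$.}
\end{equation}

\begin{prop}\label{five}
All five forcings have the resolution property. For $\LL$, $\MM$ and $\RR$, every tower gets a lower bound in a $\sigma$-centered extension, and every tower of length less than $\pp$ already has one.
\end{prop}

\begin{proof}
Clause 1 will be clear in each case.

\emph{Mathias and Silver.} For $\RR$, take $[\omega]^\omega$ ordered by $\sub^*$, with $E(A)=\{x:x\sub^*A\}$. For $\VV$, take the Silver conditions, with $f'\le f$ if $f\sub^*f'$, and $E(f)=\{x\in2^\omega:f\sub^*x\}$. Clause 2 is immediate. Both ideals are $\sigma$-ideals invariant under finite changes. So in clause 3 we may assume that $X$ is closed under finite changes, and then any condition avoiding $X$ gives the required $q$. Countable towers are bounded by diagonalization.

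\emph{Sacks.} Let $Q$ consist of the nonempty countable families of perfect trees which are closed under restrictions. Put $E(q)=\bigcup_{S\in q}[S]$, and let $q'\le q$ if
\begin{enumerate}
\item[(i)] for each $S\in q'$ there is $n$ such that every $S_s$ with $s\in S\cap2^n$ is contained in a member of $q$,
\item[(ii)] each member of $q$ contains a member of $q'$.
\end{enumerate}
For clause 2, take the restrictions of $T$. For clause 3, choose in each member of $q$ a subtree avoiding $X$, and close under restrictions. Given $q_0\ge q_1\ge\dots$ and $T\in q_n$, build a subtree of $T$ by a fusion whose $2^k$ pieces at step $k$ belong to $q_{n+k}$. The restrictions of all these subtrees form a lower bound.

\emph{Laver.} Let $Q$ consist of the sets $A\sub\omlom$ which contain infinitely many immediate successors of every node, ordered by $\sub^*$. Put $E(A)=\{x:\forall^\infty n\ x\re n\in A\}$. For clause 2, let $A$ consist of all $t\ha k$ such that either $t\ha k\in T$, or $t$ is not a node of $T$ extending the stem.

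For clause 3, note that each Laver tree has a subtree \emph{with the same stem} avoiding $X$. Indeed, call a node good if the restriction to it has such a subtree. A node with infinitely many good successors is good. So a bad stem would give a Laver subtree of bad nodes, none of whose subtrees avoids $X$. Now go through $\omlom$ in order of length. If $s$ is in no tree chosen so far, choose a Laver tree with stem $s$ which avoids $X$ and whose nodes properly above $s$ are in $A$. Each node is then at or above the stem of exactly one chosen tree. Let $A'\sub A$ consist of the nodes which are not stems of chosen trees. Every element of $E(A')$ is a branch of a chosen tree.

\emph{Miller.} Let $Q$ consist of the transitive relations $\prec$ on $\omlom$ such that $s\prec t$ implies $s\subsetneq t$, and $\{t(|s|):s\prec t\}$ is infinite for every $s$. Let ${\prec'}\le{\prec}$ if there are only finitely many nodes $t\re(|s|+1)$ with $s\prec't$ and $s\not\prec t$. Let $E(\prec)$ be the set of unions of infinite $\prec$-chains. A \emph{$\prec$-tree} is a Miller tree in which each node has one or infinitely many immediate successors, and $s\prec t$ for all splitting nodes $s\subsetneq t$. Every node is the stem of a $\prec$-tree, and every Miller subtree of a $\prec$-tree contains a $\prec$-tree.

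For clause 2, let $s\prec t$ if $s\subsetneq t$ and $t$ is an $\omega$-splitting node of $T$ whenever $s$ is. Given ${\prec'}\le{\prec}$, grow a $\prec'$-tree from an $\omega$-splitting node of $T$, using only pairs in ${\prec'}\cap{\prec}$.

For clause 3, go through $\omlom$ in order of length, skipping the splitting nodes of trees already chosen. At any other node $s$, only finitely many immediate successors of $s$ lie in chosen trees. Take infinitely many $t\succ s$ which pass through distinct other successors. Above each such $t$ take a $\prec$-tree avoiding $X$, and choose the union of these trees, a $\prec$-tree with stem $s$. Each node becomes a splitting node of exactly one chosen tree. Let $s\prec't$ if $s\subsetneq t$ are splitting nodes of the same chosen tree. Then ${\prec'}\sub{\prec}$ and $E(\prec')\cap X=\emptyset$.

Finally, a tower for $\RR$, $\LL$ or $\MM$ generates a filter on a countable set. Mathias forcing for this filter is $\sigma$-centered, and it adds a pseudointersection $Z$ which meets every positive ground model set infinitely often. For $\RR$ and $\LL$, this $Z$ is a lower bound. For $\MM$, the transitive closure of $Z$ is in $Q$. It is below each member $\prec$ of the tower: if a $Z$-path leads from $s$ to $t$ and $s\not\prec t$, then $t\re(|s|+1)$ is an initial segment of the second coordinate of one of the finitely many pairs in $Z\setminus{\prec}$. For towers shorter than $\pp$, Bell's theorem provides $Z$ without forcing.
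\end{proof}

From now on, $Q$ always denotes the resolution just defined.

\begin{thm}\label{bounds}
If $\lambda=\add(t^0)$, then ${}^\cc\lambda\le_T t^0\le_T{}^\cc([\cc]^{\le\omega})$.
\end{thm}

\begin{proof}
By \cite[proofs of Proposition 5 and Theorem 13]{BKW} there are $T_\alpha\in\TT$, $\alpha<\cc$, such that $\bigcup_\alpha X_\alpha\in t^0$ whenever $X_\alpha\in t^0$ and $X_\alpha\sub[T_\alpha]$ for all $\alpha$ (see also \cite{Re}). By homogeneity, $[T_\alpha]$ contains an increasing chain $(X_{\alpha,i}:i<\lambda)$ of members of $t^0$ whose union is not in $t^0$. Put $\varphi(h)=\bigcup_\alpha X_{\alpha,h(\alpha)}$, and let $\psi(Y)(\alpha)$ be the least $i$ with $X_{\alpha,i}\not\sub Y$. This proves the first reduction.

For $M\sub Q$ let $\Phi(M)$ be the set of $F:M\to Q$ with $F(q)\le q$ for all $q\in M$. For $X\in t^0$ fix $F_X\in\Phi(Q)$ with $E(F_X(q))\cap X=\emptyset$ for all $q$. There are $\cc$ countable sets $M\sub Q$, and each has $|\Phi(M)|\le\cc$. So it suffices to find, for every $\sigma$ assigning to each countable $M$ a countable set $\sigma(M)\sub\Phi(M)$, a set $Y_\sigma\in t^0$ which contains all $X\in t^0$ such that $F_X\re M\in\sigma(M)$ for every $M$.

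Given $q$, choose a countable $M\ni q$ such that $F(q')\in M$ whenever $q'\in M$ and $F\in\sigma(\{q'\})$. Let $(F_n:n\in\omega)$ list the identity and the members of $\sigma(M)$ which map $M$ into $M$. Put $q_0=q$ and $q_{n+1}=F_n(q_n)$, and let $q^*$ be a lower bound. If $X$ is as above, then $F_X$ maps $M$ into $M$, so $F_X\re M$ is some $F_n$. Hence $E(q^*)\cap X=\emptyset$. By \eqref{dense}, we can let $Y_\sigma$ be the complement of $\bigcup_qE(q^*)$.
\end{proof}

\begin{cor}\label{values}
\begin{enumerate}
\item If $\add(t^0)=\omega_1$ and $\cc<\aleph_\omega$, then $t^0$ is Tukey equivalent to ${}^\cc\omega_1$. In particular, under CH the five ideals are Tukey equivalent and have cofinality $\dd_{\omega_1}$.
\item If $2^{\add(t^0)}=\cc$, then $\cof(t^0)=2^\cc$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $n\ge1$ there is a family of at most $\omega_n$ functions $h:\omega_n\to\omega_1$ such that every uncountable subset of $\omega_n$ has uncountable image under one of them. To pass from $n$ to $n+1$, inject each $\gamma<\omega_{n+1}$ into $\omega_n$ and compose. For $\cc=\omega_n$, the map $a\mapsto(\sup h[a])_h$ now shows $[\cc]^{\le\omega}\le_T{}^\cc\omega_1$. So the two bounds in Theorem~\ref{bounds} are equivalent.

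(2) Put $\lambda=\add(t^0)$. As $\cc^\lambda=\cc$, there are $2^\cc$ functions in ${}^\cc\lambda$ any $\lambda$ of which take arbitrarily prescribed values at some point \cite{EK}. No function bounds $\lambda$ of them. So $\dd^\cc_\lambda=2^\cc$.
\end{proof}

The next argument is related to Hyttinen's use of slaloms at successor cardinals \cite{Hy}.

\begin{prop}\label{succ}
If $\pp=\cc=\mu^+$, then $\cof(\ell^0)=\cof(m^0)=\cof(r^0)=\dd_\cc$.
\end{prop}

\begin{proof}
By Proposition~\ref{five} and \eqref{dense} these ideals have additivity $\cc$, so Theorem~\ref{bounds} gives the lower bound. Since $\cc^\mu=\cc$, a dominating family yields $\dd_\cc$ maps $\sigma$, each assigning to every $M\in[Q]^{\le\mu}$ a list $(\sigma_j(M):j<\mu)$ in $\Phi(M)$, such that for each $X\in t^0$ one of the $\sigma$ lists $F_X\re M$ for every $M$.

Fix $\sigma$, and let $Q=\{q_\xi:\xi<\cc\}$. Simultaneously for $j<\mu$ and $\xi<\cc$, define towers $(q^{j,\xi}_\alpha:\alpha<\cc)$. Put $q^{j,\xi}_\alpha=q_\xi$ for $\alpha\le\xi$, and take lower bounds at later limits. For $\alpha\ge\xi$ put
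\[
q^{j,\xi}_{\alpha+1}=\sigma_j(M_\alpha)(q^{j,\xi}_\alpha),\quad\text{where } M_\alpha=\{q^{i,\zeta}_\alpha:i<\mu,\ \zeta\le\alpha\}.
\]
If $\sigma$ works for $X$, a single $j$ satisfies $\sigma_j(M_\alpha)=F_X\re M_\alpha$ for unboundedly many $\alpha$. So for some $h$ in the dominating family, $X$ misses $\bigcup_\xi E(q^{j,\xi}_{h(\xi)})$. The complement of this union is in $t^0$, and it depends only on $(\sigma,j,h)$.
\end{proof}

\section{The generic bound of a tower}

In this section $N$ is a model of ZFC, and $(q_i:i<\theta)\in N$ is a tower for $\SS$ or $\VV$. We define two forcings $J$ and $\Am$ in $N$. The second adds a lower bound $q^*$ of the tower, its \emph{generic bound}. Reals may come from any further extension.

Suppose first that the tower is for $\SS$. Let $J=\bigcup_iq_i$, ordered by inclusion, and call $q_i$ its $i$-th \emph{level}. A tuple $\vec y\in(2^\omega)^k$ is \emph{$J^k$-generic} over $N$ if every dense subset of $J^k$ in $N$ has a member $\vec T$ with $\vec y\in\prod_i[T_i]$. For each $T\in J$, densely many trees are contained in $T$ or have their stem outside $T$. Hence generic tuples correspond exactly to generic filters. We write $\dot z[\vec y]$ for the resulting value of a name $\dot z$.

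Consider pairs $(n,S)$, where $S\sub2^{<\omega}$ is a perfect tree, ordered by
\begin{equation}\label{order}
(n',S')\le(n,S)\iff n'\ge n,\quad S'\sub S,\quad S'\cap2^n=S\cap2^n .
\end{equation}
Let $\Am$ be the finite support product of $\omega$ copies of the set of those $(n,S)$ whose \emph{pieces} $S_s$, $s\in S\cap2^n$, all belong to $J$. It adds perfect trees $G_m$, $m\in\omega$. Let $q^*$ be the family of their restrictions.

\begin{lem}\label{sacks}
$q^*$ is a lower bound of the tower. Any $k$ distinct elements of $E(q^*)$ form a $J^k$-generic tuple over $N$. If $S_0,\dots,S_{k-1}\in q^*$ have pairwise disjoint sets of branches and $\dot z\in N$ is a $J^k$-name for an element of $2^\omega$, then $\vec y\mapsto\dot z[\vec y]$ is continuous on $\prod_i[S_i]$.
\end{lem}

\begin{proof}
Each piece of a condition can be shrunk into a member of $q_i$, and any $T\in q_i$ can be placed on an unused coordinate. This gives (i) and (ii) for $q^*\le q_i$.

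Let $D\in N$ be dense open in $J^k$. Any condition can be extended so that it mentions finitely many given coordinates, has the same arbitrarily large $n$ on all its coordinates, and has all $k$-tuples of distinct pieces in $D$. For the last requirement, shrink the finitely many tuples in turn. Hence for $S_0,\dots,S_{k-1}$ as in the statement there is $n$ such that every tuple $((S_i)_{s_i})_{i<k}$ with $s_i\in S_i\cap2^n$ is contained, coordinatewise, in a member of $D$. Genericity and continuity follow.
\end{proof}

Now suppose that the tower is for $\VV$. The $i$-th \emph{level} consists of the partial functions which differ finitely from $q_i$, as sets of pairs. Let $J$ be the union of the levels, ordered by $\supseteq$. Each condition has extensions in all later levels. $J$ adds a real $x$ with $q_i\sub^*x$ for all $i$, and the generic filter is $\{f\in J:f\sub x\}$. Flipping the values on a finite set $s$ is an automorphism of $J$, so the flipped real $x^s$ is generic too.

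In $N[x]$, take a nonprincipal ultrafilter $\U$ containing all the sets $\free(q_i)$. Let $\LL(\U)$ be the $\sigma$-centered forcing of Laver trees with successor sets in $\U$, and put $\Am=J*\LL(\dot\U)$. Let $A=\{a_0<a_1<\dots\}$ be the range of the Laver real, and put $q^*=x\re(\omega\setminus A)$. This is a lower bound of the tower. The second part of the next lemma is a form of minimality; compare Grigorieff \cite{Gr}.

\begin{lem}\label{silver}
Every $y\in E(q^*)$ is $J$-generic over $N$. If $\dot z\in N$ is a $J$-name for an element of $2^\omega$ and $z=\dot z[y]$, then either
\begin{enumerate}
\item[(a)] $z\in N[x]$, or
\item[(b)] $y$ is computable from $z$ and a real of $N[x,A]$, and flipping $y$ at any large enough element of $A$ changes $\dot z[y]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s_k=\{n\le a_k:y(n)\ne x(n)\}$. If $(B_m:m\in\omega)\in N[x]$ is a decreasing sequence in $\U$, then $a_{k+1}\in B_{a_k}$ for almost all $k$. So there is $k_0$ such that $y$ agrees with $x$ above $a_{k_0}$ outside $A$, and for all $k\ge k_0$,
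\begin{equation}\label{agree}
\{a_j:j>k\}\sub B_{a_k},\quad\text{and $y$ agrees with $x^{s_k}$ outside $B_{a_k}$.}
\end{equation}
Given a dense $D\in N$, choose $B_m$ so that for each $s\sub m+1$ there is $f\in D$ with $f\sub x^s$ and $B_m\sub\free(f)$. By \eqref{agree}, $y$ extends a member of $D$. Any two conditions contained in $y$ have their union in $J$. So $y$ is generic.

Work in $N[x]$. Put $z^s=\dot z[x^s]$ and $I(s)=\{n:z^{s\triangle\{n\}}\ne z^s\}$. Let $f(s,n)\sub x^s$ be a condition deciding whether flipping the generic at $n$ changes $\dot z$. If it does, let $f(s,n)$ also decide the first place $l$ of change and the value $\dot z(l)$. Choose decreasing $B_m\in\U$ such that, for all $s\sub m+1$ and $n\le m$, the set $B_m$ is contained in $\free(f(s,n))$, and is either contained in or disjoint from $I(s)$. Take $k_0$ as above.

\textsf{Case 1.} $a_k\in I(s_{k-1})$ for all $k>k_0$.\\
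For such $k$, the set $s_k$ is $s_{k-1}$ or $s_{k-1}\cup\{a_k\}$. The two corresponding reals $z^s$ first differ at some $l$. By \eqref{agree}, $y$ extends $f(s_k,a_k)$. So flipping $y$ at $a_k$ changes $\dot z[y]$, and $z(l)=z^{s_k}(l)$. Thus $z$ determines $s_k$ from $s_{k-1}$, and (b) holds.

\textsf{Case 2.} $a_k\notin I(s)$ for some $k>k_0$, where $s=s_{k-1}$.\\
Then $B_{a_{k-1}}\cap I(s)=\emptyset$, so $a_j\notin I(s)$ for all $j\ge k$. For $j\ge k$, let $y_j\in E(q^*)$ agree with $x^s$ below $a_j$ and with $y$ from $a_j$ on. So $y_k=y$. The reals $y_j$ and $y_{j+1}$ differ at most at $a_j$, and $y_{j+1}$ extends $f(s,a_j)$. Hence $\dot z[y_j]=z$ for all $j\ge k$. Every condition $f\sub x^s$ is contained in $y_j$ for large $j$, because $A\sub^*\free(f)$. Therefore $z=z^s$, and (a) holds.
\end{proof}

\section{The small order property}

From now on assume GCH in $V$. Fix a regular cardinal $\kappa>\omega_1$ with $\rho^\omega<\kappa$ for all $\rho<\kappa$, and regular uncountable cardinals $\lambda_\SS,\lambda_\VV\le\kappa$. We write $V_\gamma$ for the extension by the first $\gamma$ stages of an iteration.

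\begin{defi}
A finite support iteration $(\PP_\gamma,\dot\QQ_\gamma:\gamma<\eta)$ of length $\eta<\kappa$ is \emph{admissible} if each stage $\gamma$ is declared to be of one of the following kinds, where $\TT\in\{\SS,\VV\}$.
\begin{enumerate}
\item (centered stage) $\dot\QQ_\gamma$ names a $\sigma$-centered forcing of size less than $\kappa$.
\item ($\TT$-marker stage) We are given a \emph{colour} $\alpha<\lambda_\TT$ and a $\PP_\gamma$-name for some $p_\gamma\in\TT$. The iterand is the countable set of pairs $(n,S)$ with $S\in\TT$ and $[S]$ a relatively clopen subset of $[p_\gamma]$, ordered by \eqref{order}. It adds a tree $C_\gamma\le p_\gamma$ in $\TT$.
\item ($\TT$-tower stage) We are given a limit ordinal $\theta<\lambda_\TT$, a continuous increasing sequence $(\gamma_i:i<\theta)$ with supremum $\gamma$, and $\PP_{\gamma_{i+1}}$-names $\dot q_i$ forced to form a tower for $\TT$. We require that for each limit $\delta<\theta$, the stage $\gamma_\delta$ is a $\TT$-tower stage given by the first $\delta$ terms of these sequences, and $\dot q_\delta$ names the generic bound added there. The iterand is the forcing $\Am$ of the tower.
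\end{enumerate}
\end{defi}

Two facts about a marker stage $\beta$ follow by density, treating the finitely many nodes of $S\cap2^n$, or pairs of such nodes, in turn. They hold for branches in any extension.
\begin{enumerate}
\item[(M1)] If $K$ is a closed set coded in $V_\beta$ and $K\cap[p_\beta]$ is nowhere dense in $[p_\beta]$, then $K\cap[C_\beta]=\emptyset$. In particular no branch of $C_\beta$ is in $V_\beta$.
\item[(M2)] At an $\SS$-marker stage, distinct branches $z,z'$ of $C_\beta$ are mutually Cohen generic in $[p_\beta]$ over $V_\beta$. In particular $z'\notin V_\beta[z]$.
\end{enumerate}

\begin{defi}
An extension has the \emph{small order property} for $\TT$ if each of its reals lies in $[C_\beta]$ for fewer than $\lambda_\TT$ many $\TT$-marker stages $\beta$.
\end{defi}

By compactness, this means that no $\lambda_\TT$ of these sets have the finite intersection property.

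\begin{thm}\label{pres}
Every admissible iteration is ccc and forces the small order property for both $\SS$ and $\VV$.
\end{thm}

\begin{proof}
We use induction on the length $\eta$. At limits the ccc is preserved. If $\cf(\eta)>\omega$, every real appears at an earlier stage, and it is in no later $[C_\beta]$ by (M1). Suppose $\eta=\sup_n\eta_n$, and let $\dot z$ name a real. In $V_{\eta_n}$, consider the $\TT$-marker stages $\beta<\eta_n$ such that some member of the generic filter on $\PP_{\eta_n}$ forces $\dot z\in[C_\beta]$ in $\PP_\eta$. The corresponding sets $[C_\beta]$ have the finite intersection property, so there are fewer than $\lambda_\TT$ of them. Every $\beta$ with $z\in[C_\beta]$ is considered for some $n$. This settles the limit case.

For successors, work in $V_\gamma=V[G]$. The same argument, applied to a centered set in place of a filter, gives:

\begin{sclaim}\label{easy}
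A ccc forcing with a dense subset which is a union of fewer than $\lambda_\TT$ centered sets preserves the small order property for $\TT$.
\end{sclaim}

This handles centered stages, marker stages, and the step $\LL(\U)$ in a $\VV$-tower stage. It also handles towers with $\cf(\theta)=\omega$, since then $J$, and for $\SS$ also $\Am$, has a countable dense subset. So let $\gamma$ be a tower stage with $\cf(\theta)>\omega$. We study $J^k$, where $k=1$ for a $\VV$-tower.

Let $M\prec H(\chi)$ be a countable model in $V$, for large $\chi$, containing the iteration and names for any given countably many objects of $V_\gamma$. As $\PP_\gamma$ is ccc, $M[G]$ has the same ordinals as $M$. Put $\delta=\sup(M\cap\theta)$, so that $\delta<\theta$ is a limit and $\gamma_\delta=\sup(M\cap\gamma)$. Put $N=V_{\gamma_\delta}$, and let $J_\delta$ be the union of the levels below $\delta$. Thus $q_\delta$ is the generic bound of $(q_i:i<\delta)$ over $N$.

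Since the levels are countable, $J\cap M[G]$ is the union of the levels with index in $M$, and it is dense in $J_\delta$. Since $G\cap M\sub\PP_{\gamma_\delta}$, the transitive collapse of $M[G]$ belongs to $N$. Consequently:
\begin{equation}\label{reflect}
\text{if $D\in M[G]$ is dense in $J^k$, then $D\cap M[G]\in N$ is dense in $J_\delta^k$.}
\end{equation}
In particular, for a $J^k$-name $\dot z\in M[G]$ for an element of $2^\omega$, the conditions in $M[G]$ which decide its values give a $J_\delta^k$-name $\dot z_\delta\in N$.

A $J^k$-generic tuple $\vec y$ over $V_\gamma$ consists of distinct elements of $E(q_\delta)$, by density. By Lemmas~\ref{sacks} and~\ref{silver} it is $J_\delta^k$-generic over $N$, and hence $\dot z[\vec y]=\dot z_\delta[\vec y]$.

\begin{sclaim}
$J^k$ is ccc.
\end{sclaim}

\begin{proof}
Let $\A\in M[G]$ be a maximal antichain, and apply \eqref{reflect} to the set of conditions below a member of $\A$. It follows that every generic filter over $V_\gamma$ meets $\A\cap M[G]$. So $\A\sub M[G]$.
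\end{proof}

\begin{sclaim}\label{VS}
For a $\VV$-tower, $J$ preserves the small order property for $\SS$.
\end{sclaim}

\begin{proof}
Let $y$ be generic over $V_\gamma$, let $z=\dot z[y]\in2^\omega$, and choose $M$ with $\dot z\in M[G]$. Write $V_{\gamma_\delta+1}=N[x,A]$. Suppose that $\beta<\gamma$ is an $\SS$-marker stage with $z\in[C_\beta]$.

Assume first that $\beta>\gamma_\delta$. Then $z\notin V_\beta$, so Lemma~\ref{silver}(b) holds for $\dot z_\delta$ and $y$. Thus $y\in V_\beta[z]$. Take $f\sub y$ in a level above $\delta$ which forces $\dot z\in[C_\beta]$ over $V_\gamma$. Then $\free(f)\sub^*A$. Flip $y$ at a large element of $A\cap\free(f)$, obtaining another generic $y'\supseteq f$. The real $z'=\dot z[y']=\dot z_\delta[y']$ is a branch of $C_\beta$. It differs from $z$ and belongs to $V_\beta[z]$. This contradicts (M2).

So $\beta<\gamma_\delta$, and $C_\beta\in N$. Some $f\in J_\delta$ forces $\dot z_\delta\in[C_\beta]$ over $N$, and some finite modification $x^s$ of $x$ extends $f$. Hence $[C_\beta]$ contains one of the countably many reals $\dot z_\delta[x^s]$. These are in $V_\gamma$. By the induction hypothesis there are fewer than $\lambda_\SS$ such $\beta$.
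\end{proof}

\begin{sclaim}\label{SV}
For an $\SS$-tower, $J^k$ preserves the small order property for $\VV$.
\end{sclaim}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\vec y$ be generic over $V_\gamma$, and let $z=\dot z[\vec y]\in2^\omega$. By induction we may assume that $z\notin V_\gamma[\vec y\re u]$ for all $u\subsetneq k$. Let $\vec T$ be a condition in the generic filter which forces this. Choose $M$ with $\dot z,\vec T\in M[G]$.

For $u\subsetneq k$, consider the power $J^u\times J^{k\setminus u}\times J^{k\setminus u}$. It adds two tuples $\vec w$ and $\vec w'$ which agree exactly on $u$ and are mutually generic over $V_\gamma[\vec w\re u]$. If both lie in $\prod_i[T_i]$, then $\dot z[\vec w]$ and $\dot z[\vec w']$ differ infinitely often. Otherwise $\dot z[\vec w]$ would belong to both extensions, and hence to $V_\gamma[\vec w\re u]$. So for each $n$ the following conditions form a dense set, which belongs to $M[G]$: those whose stems put one of the tuples outside $\prod_i[T_i]$, and those which decide the two values of $\dot z(m)$ differently for some $m\ge n$.

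Choose $S_i\in q_\delta$ with $y_i\in[S_i]$ such that the sets $[S_i]$ are pairwise disjoint. Put
\[
K=\Big\{\dot z_\delta[\vec w]:\vec w\in\prod_{i<k}([S_i]\cap[T_i])\Big\}.
\]
By Lemma~\ref{sacks}, $K$ is a compact set coded in $V_{\gamma_\delta+1}$, and $z\in K$. Take distinct $\vec w,\vec w'$ in this product, and let $u$ be the set on which they agree. The reals $w_i$ for $i<k$ and $w_i'$ for $i\notin u$ are pairwise distinct. So they are jointly generic over $N$, by Lemma~\ref{sacks}. Applying \eqref{reflect} to the dense sets above, we see that $\dot z_\delta[\vec w]$ and $\dot z_\delta[\vec w']$ differ infinitely often.

Thus no two points of $K$ differ in exactly one place, and $K$ is nowhere dense in the set of branches of every Silver tree. By (M1), $z\notin[C_\beta]$ for all $\VV$-marker stages $\beta>\gamma_\delta$.

If $\beta<\gamma_\delta$ and $z\in[C_\beta]$, then some $\vec R\in J_\delta^k$ forces $\dot z_\delta\in[C_\beta]$ over $N$. Inside the $R_i$ choose members of $q_\delta$ with pairwise disjoint sets of branches. Their leftmost branches form a generic tuple $\vec w$ over $N$, and $\dot z_\delta[\vec w]\in[C_\beta]$. Only countably many reals arise in this way, and all are in $V_\gamma$. So there are fewer than $\lambda_\VV$ such $\beta$.
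\end{proof}

For a $\VV$-tower we have $|J|<\lambda_\VV$, so Claims~\ref{easy} and~\ref{VS} finish the proof.

For an $\SS$-tower, it remains to pass from the powers of $J$ to $\Am$. The \emph{shape} of a condition records its support and, on each coordinate, $n$ and $S\cap2^n$. There are countably many shapes. A condition of a given shape is determined by its tuple of pieces, an element of some $J^k$. If finitely many such tuples have a common extension in $J^k$, then the conditions have one in $\Am$. Hence $\Am$ is ccc. Since $|\Am|<\lambda_\SS$, it preserves the small order property for $\SS$.

Suppose that $\Am$ does not preserve it for $\VV$. Then there are a name $\dot z$ and $\lambda_\VV$ many $\VV$-marker stages $\beta$, with conditions $c_\beta$ of one shape such that $c_\beta\Vdash\dot z\in[C_\beta]$. As $J^k$ is ccc, some generic filter on $J^k$ contains the tuple of $c_\beta$ for $\lambda_\VV$ many $\beta$. These $c_\beta$ form a centered set, so the corresponding sets $[C_\beta]$ have the finite intersection property. This contradicts Claim~\ref{SV}.
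\end{proof}

\section{The covering property}

We now choose the iteration generically, and add Cohen subsets of each intended additivity. We will see that the members of $t^0$ are covered by members of $t^0$ from an inner model in which $2^\cc$ is the intended cofinality.

\begin{thm}\label{main}
Assume GCH. Let $\kappa>\omega_1$ be regular with $\rho^\omega<\kappa$ for all $\rho<\kappa$. Let $\lambda_\SS,\lambda_\VV\le\kappa$ be regular and uncountable, and put $\lambda_\LL=\lambda_\MM=\lambda_\RR=\kappa$. For $\lambda\in\Lambda=\{\lambda_\SS,\lambda_\VV,\kappa\}$ let $\nu_\lambda$ be a cardinal of cofinality above $\kappa$, with $\nu_\lambda\ge\nu_{\lambda'}$ whenever $\lambda<\lambda'$. Then there is a cofinality preserving extension in which $\cc=\kappa$ and, for each of the five forcings $\TT$,
\[
\add(t^0)=\cov(t^0)=\lambda_\TT\qquad\text{and}\qquad\cof(t^0)=\nu_{\lambda_\TT}.
\]
\end{thm}

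\begin{proof}
Let $\BB$ be the set of admissible iterations, ordered by end-extension. We code iterands by nice names for orders on ordinals below $\kappa$. By Theorem~\ref{pres} and the assumption on $\kappa$, every admissible iteration has size less than $\kappa$ and forces $\cc<\kappa$. So $|\BB|=\kappa$. Direct limits show that $\BB$ is ${<}\kappa$-closed. A generic $B\sub\BB$ gives a ccc iteration $\PP$ of length and size $\kappa$, whose proper initial segments lie in $V$.

For $\lambda\in\Lambda$ let $\CC_\lambda\in V$ consist of the partial functions from $\nu_\lambda\times\kappa$ to $\lambda$ of size less than $\lambda$. It is ${<}\lambda$-closed and $\lambda^+$-Knaster. Put $\CC=\prod_{\lambda\in\Lambda}\CC_\lambda$. Our model is the extension $W=V[B,G,H]$ by $(\BB*\dot\PP)\times\CC$, a $\kappa^+$-cc forcing.

By the usual analysis of Easton products, $\BB\times\CC$ preserves cofinalities. Since $\CC$ is $\sigma$-closed in $V[B]$, Easton's lemma shows that $\PP$ is ccc in $V[B,H]$ and that $W$ has the same reals as $V[B,G]$. Thus cofinalities are preserved, and $\cc=\kappa$ in $W$. Every real of $W$ has a $\PP_\gamma$-name in $V$ for some $\gamma<\kappa$. Fix $\TT$, and put $\lambda=\lambda_\TT$.

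\begin{sclaim}\label{covclaim}
In $W$, $\cov(t^0)\le\lambda$.
\end{sclaim}

\begin{proof}
For $\LL$, $\MM$ and $\RR$ this holds because $\lambda=\cc$. For $\SS$ and $\VV$, let $Y_\alpha$ be the complement of the union of the $[C_\beta]$ over all $\TT$-marker stages $\beta$ of colour $\alpha$. By the genericity of $B$, every member of $\TT$ occurs as $p_\beta$ with every colour. So $Y_\alpha\in t^0$. By Theorem~\ref{pres} and (M1), each real lies in fewer than $\lambda$ of the sets $[C_\beta]$, and hence in some $Y_\alpha$.
\end{proof}

Write $\CC=\CC^+\times\CC^-$, where $\CC^+$ collects the factors with index at least $\lambda$. Let $W^+=V[B,G,H^+]$. It has the same reals as $W$. The forcing $\BB\times\CC^+$ is ${<}\lambda$-closed, and the product of $\CC^-$ with any ccc forcing is $\lambda$-cc.

\begin{sclaim}[Covering property]\label{cover}
In $W$, any union of fewer than $\lambda$ members of $t^0$ is contained in a member of $t^0\cap W^+$.
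\end{sclaim}

\begin{proof}
Let $\dot X_\xi$, $\xi<\rho$, be names for members of $t^0$, where $\rho<\lambda$. In $W^+$, let $D$ be the set of $q\in Q$ such that $\CC^-$ forces $E(q)\cap\dot X_\xi=\emptyset$ for all $\xi$. By \eqref{dense} it suffices to show that $D$ is dense.

Work in $V$. Let $d_0\in\BB\times\CC^+$ have an iteration of length $\gamma_0$, and let $\dot q_0$ be a $\PP_{\gamma_0}$-name for an element of $Q$. We must extend $d_0$ to force that $D$ has a member below $\dot q_0$. We build
\begin{itemize}
\item a descending sequence of conditions $d_i$, whose iterations have continuous, strictly increasing lengths $\gamma_i$,
\item $\PP_{\gamma_{i+1}}$-names $\dot q_i$, forced to be descending in $Q$,
\item antichains $\A_\xi$, $\xi<\rho$, which are initially empty.
\end{itemize}
Let $d_1$ be any extension of $d_0$ with a longer iteration. Step $i\geq 1$ produces $d_{i+1}$ and $\dot q_i$.

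Suppose $i=j+1$. If every $\A_\xi$ is predense in $\PP_{\gamma_i}\times\CC^-$, stop. Otherwise choose $\xi$ and $(p,c)\in\PP_{\gamma_i}\times\CC^-$ incompatible with all members of $\A_\xi$. We apply clause 3 of Definition~\ref{res} in the final model, where every real has a name at some stage. This gives $d_{i+1}\le d_i$, a condition $(p_i,c_i)\le(p,c)$ in $\PP_{\gamma_{i+1}}\times\CC^-$, and a $\PP_{\gamma_{i+1}}$-name $\dot q_i$ such that
\[
(d_{i+1},p_i,c_i)\Vdash\ \dot q_i\le\dot q_j\ \text{ and }\ E(\dot q_i)\cap\dot X_\xi=\emptyset .
\]
Redefine $\dot q_i$ to be $\dot q_j$ wherever it fails to be below $\dot q_j$, and put $(p_i,c_i)$ into $\A_\xi$.

Suppose $i<\lambda$ is a limit. Let $d_i$ be the union of the earlier conditions. Obtain $d_{i+1}$ by appending one stage which adds a lower bound $\dot q_i$ of $(\dot q_j:j<i)$. For $\LL$, $\MM$ and $\RR$, this is the centered stage from Proposition~\ref{five}. For $\SS$ and $\VV$, it is the tower stage given by $(\gamma_j,\dot q_j:j<i)$, and $\dot q_i$ names the generic bound. This stage is admissible because $i<\lambda_\TT$ and we acted in the same way at all earlier limits.

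If the construction ran for $\lambda$ steps, some $\A_\xi$ would be an antichain of size $\lambda$ in the product of a ccc iteration with $\CC^-$. So it stops at some $i=j+1<\lambda$. Then $d_i$ forces that the generic filter on $\PP_{\gamma_i}\times\CC^-$ meets every $\A_\xi$. By clause 1 of Definition~\ref{res}, $d_i$ forces $\dot q_j\in\dot D$.
\end{proof}

Claims~\ref{covclaim} and~\ref{cover} give $\add(t^0)=\cov(t^0)=\lambda$ in $W$. The model $W^+$ is obtained by a $\kappa^+$-cc forcing of size $\nu_\lambda$, and $\nu_\lambda^\kappa=\nu_\lambda$ in $V$. So $2^\cc\le\nu_\lambda$ in $W^+$, and Claim~\ref{cover} gives $\cof(t^0)\le\nu_\lambda$ in $W$.

Finally, $\CC_\lambda$ adds functions $h_\zeta\in{}^\kappa\lambda$ for $\zeta<\nu_\lambda$. By the $\kappa^+$-cc, any family of fewer than $\nu_\lambda$ functions in ${}^\kappa\lambda$ lies in the submodel obtained by restricting $\CC_\lambda$ to $I\times\kappa$, for some $I$ of size less than $\nu_\lambda$. For $\zeta\notin I$, no member of the family bounds $h_\zeta$, by genericity. So $\dd^\cc_\lambda\ge\nu_\lambda$ in $W$, and Theorem~\ref{bounds} gives $\cof(t^0)\ge\nu_\lambda$.
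\end{proof}

The result announced at the beginning is a special case.

\begin{cor}\label{three}
Assume GCH. Let $\nu,\nu_\SS,\nu_\VV$ be cardinals of cofinality above $\omega_3$ with $\nu\le\min\{\nu_\SS,\nu_\VV\}$. Then some cofinality preserving extension satisfies $\cc=\omega_3$ and
\[
\cof(\ell^0)=\cof(m^0)=\cof(r^0)=\nu,\qquad\cof(s^0)=\nu_\SS,\qquad\cof(v^0)=\nu_\VV .
\]
In particular, both $\cof(\ell^0)<\cof(s^0)<\cof(v^0)$ and $\cof(\ell^0)<\cof(v^0)<\cof(s^0)$ are consistent, and so is $\add(s^0)<\add(v^0)<\add(\ell^0)$.
\end{cor}

\begin{proof}
List the distinct values among $\nu,\nu_\SS,\nu_\VV$ in increasing order, and assign to them the additivities $\omega_3,\omega_2,\omega_1$, as far as needed. Apply Theorem~\ref{main} with $\kappa=\omega_3$.
\end{proof}

\section{Problems}

Our iterations use $\sigma$-centered forcing freely, and this is what keeps $\ell^0$, $m^0$ and $r^0$ together at the smallest cofinality. In particular, our models do not give the inequality $\cof(s^0)<\cof(m^0)$ mentioned in \cite{BKW}.

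\begin{ques}
Can the five classical tree ideals have five different cofinalities?
\end{ques}

In the model of Theorem~\ref{main} we have $\cof(t^0)=\dd^\cc_{\add(t^0)}$ for all five ideals. The same formula holds in the situations of Corollary~\ref{values} and Proposition~\ref{succ}.

\begin{ques}
Is $\cof(t^0)=\dd^\cc_{\add(t^0)}$ provable when $\cc<\aleph_\omega$? In particular, does $\add(t^0)=\cc=\omega_2$ imply $\cof(t^0)=\dd_{\omega_2}$?
\end{ques}

If $\add(t^0)=\omega_1$ and $\cc=\omega_2$, then Corollary~\ref{values} shows that $\cof(t^0)<2^\cc$ is equivalent to $\dd^{\omega_2}_{\omega_1}<2^{\omega_2}$. So the next question is an analogue, one cardinal higher, of the problem of Jech and Prikry \cite{JP}; see also \cite{Br}.

\begin{ques}
Is it consistent that $\add(t^0)=\omega_1$, $\cc=\omega_2$ and $\cof(t^0)<2^\cc$?
\end{ques}

\begin{thebibliography}{GRSS}
\bibitem[Br]{Br} J. Brendle, \emph{The higher Cicho\'n diagram in the degenerate case}, arXiv:1907.03111.
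\bibitem[BKW]{BKW} J. Brendle, Y. Khomskii and W. Wohofsky, \emph{Cofinalities of Marczewski-like ideals}, Colloq. Math. 150 (2017), 269--279.
\bibitem[EK]{EK} R. Engelking and M. Kar{\l}owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. 57 (1965), 275--285.
\bibitem[GRSS]{GRSS} M. Goldstern, M. Repick\'y, S. Shelah and O. Spinas, \emph{On tree ideals}, Proc. Amer. Math. Soc. 123 (1995), 1573--1581.
\bibitem[GKL]{GKL} M. Golshani, V. Kanovei and V. Lyubetsky, \emph{A Groszek--Laver pair of undistinguishable $E_0$-classes}, Math. Log. Q. 63 (2017), 19--31.
\bibitem[Gr]{Gr} S. Grigorieff, \emph{Combinatorics on ideals and forcing}, Ann. Math. Logic 3 (1971), 363--394.
\bibitem[Hy]{Hy} T. Hyttinen, \emph{Cardinal invariants and eventually different functions}, Bull. London Math. Soc. 38 (2006), 34--42.
\bibitem[JP]{JP} T. Jech and K. Prikry, \emph{Cofinality of the partial ordering of functions from $\omega_1$ into $\omega$ under eventual domination}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 25--32.
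\bibitem[Je]{Je} R. Jensen, \emph{Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.
\bibitem[JMS]{JMS} H. Judah, A. Miller and S. Shelah, \emph{Sacks forcing, Laver forcing, and Martin's axiom}, Arch. Math. Logic 31 (1992), 145--161.
\bibitem[KL]{KL} V. Kanovei and V. Lyubetsky, \emph{A countable definable set containing no definable elements}, Math. Notes 102 (2017), 338--349.
\bibitem[KS]{KS} J. M. Kuiper and O. Spinas, \emph{Different covering numbers of compact tree ideals}, Arch. Math. Logic 64 (2025), 259--278.
\bibitem[LSV]{LSV} A. Louveau, S. Shelah and B. Veli\v ckovi\'c, \emph{Borel partitions of infinite subtrees of a perfect tree}, Ann. Pure Appl. Logic 63 (1993), 271--281.
\bibitem[Re]{Re} M. Repick\'y, \emph{Cofinality of the Laver ideal}, Arch. Math. Logic 55 (2016), 1025--1036.
\bibitem[SS]{SS} S. Shelah and O. Spinas, \emph{Different cofinalities of tree ideals}, Ann. Pure Appl. Logic 174 (2023), 103290.
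\bibitem[Sp]{Sp} O. Spinas, \emph{Silver trees and Cohen reals}, Israel J. Math. 211 (2016), 473--480.
\bibitem[Ve]{Ve} B. Veli\v ckovi\'c, \emph{CCC posets of perfect trees}, Compositio Math. 79 (1991), 279--294.
\end{thebibliography}

\end{document}
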